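\documentclass[11pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\bE{\mathbb{E}}
\def\bZ{\mathbb{Z}}
\def\Pb{\mathbb{P}}
\def\eps{\varepsilon}
\def\red{\mathrm{red}}
\def\blue{\mathrm{blue}}

\title{Tutte's $\{k,k+1\}$-factor theorem for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Tutte proved that a $d$-regular graph has a spanning subgraph with degrees in $\{k,k+1\}$ whenever $k\leq d$. The Fano plane shows that this fails for hypergraphs. We prove that, for each fixed $k$, it nevertheless holds for all simple regular $3$-uniform hypergraphs of sufficiently large degree. For simple hypergraphs, the case $k=1$ settles a conjecture of Alon, Haxell, Milojevi\'c and Verstra\"ete for all but finitely many degrees, without their assumption that the hypergraph is tripartite. More generally, two consecutive degrees suffice in every fixed uniformity if any three vertices lie in $o(d)$ edges. If any two vertices lie in $o(d)$ edges, the conclusion holds for all $k\leq d$.
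\end{abstract}

\section{Introduction}

A regular graph need not have a regular spanning subgraph of a given degree, but it always comes as close as one could ask. Call a spanning subgraph, or subhypergraph, a \textit{$\{k,k+1\}$-factor} if each of its degrees is $k$ or $k+1$. A classical theorem of Tutte \cite{Tutte78} says that a $d$-regular graph has a $\{k,k+1\}$-factor for every $k\leq d$.

Alon, Haxell, Milojevi\'c and Verstra\"ete \cite{AHMV} recently asked what remains of this theorem for regular $r$-uniform hypergraphs. They proved that three consecutive degrees suffice when $r=3$. Two do not, because the Fano plane has no $\{1,2\}$-factor. For large $r$, the number of consecutive degrees needed is $\Theta(\log r)$ if the smallest of them is $1$, and $\Theta(\sqrt r)$ if it is arbitrary. They also conjectured that every nonempty regular \textit{tripartite} $3$-uniform hypergraph has a $\{1,2\}$-factor \cite[Conjecture 1.5]{AHMV}, and proved this for degree $3$.

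In this paper we show that Tutte's theorem survives, with no loss at all, in a wide class of hypergraphs. Our hypergraphs are finite and may have repeated edges, and those without repeated edges are called \textit{simple}. Throughout, $d\geq 1$, and no relation between $d$ and the number of vertices is assumed.

\begin{theorem}\label{thm:3-uniform}
For every $k\geq 1$ there is $d_0$ such that every simple $d$-regular $3$-uniform hypergraph with $d\geq d_0$ has a $\{k,k+1\}$-factor.
\end{theorem}

Thus, for simple hypergraphs, the above conjecture is true for all but finitely many degrees, and for large degrees it does not need the tripartition.

Theorem~\ref{thm:3-uniform} is a special case of our main result, which applies to every uniformity. The \textit{codegree} of a set of vertices is the number of edges containing it.

\begin{theorem}\label{thm:main}
For all $r\geq 3$ and $k\geq 1$ there is $\eps>0$ with the following property. If $\cH$ is a $d$-regular $r$-uniform hypergraph in which every set of three vertices has codegree at most $\eps d$, then $\cH$ has a $\{k,k+1\}$-factor.
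\end{theorem}

There is no assumption here on the codegrees of pairs, which may be as large as $d$. The conclusion cannot be strengthened to a single degree, since $k|V(\cH)|$ need not be divisible by $r$. Regularity enters only through a fractional perfect matching: our proof applies to any $r$-uniform hypergraph having a fractional perfect matching in which the edges through any three vertices have total weight at most $\eps$.

If the codegrees of pairs are small too, then $\eps$ can be chosen independently of $k$.

\begin{theorem}\label{thm:all-k}
For every $r\geq 3$ there is $\eps>0$ with the following property. If $\cH$ is a $d$-regular $r$-uniform hypergraph in which every pair of vertices has codegree at most $\eps d$, then $\cH$ has a $\{k,k+1\}$-factor for every $0\leq k\leq d$.
\end{theorem}

For $k=\lfloor d/2\rfloor$, the dual statement is a discrepancy bound. Consider a family of $d$-element sets in which each point belongs to $r$ sets, and any two sets share at most $\eps d$ points. Such a family has discrepancy at most $2$, and it has discrepancy $1$ if $d$ is odd.

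Our last result shows that the hypotheses are of the right kind. Triples cannot be replaced by quadruples in Theorem~\ref{thm:main}, and, at least for large $r$, pairs cannot be replaced by triples in Theorem~\ref{thm:all-k}.

\begin{proposition}\label{prop:examples}
\begin{enumerate}[label=(\alph*)]
\item If $r\geq 4$ and $3\mid d$, there is a $d$-regular $r$-uniform hypergraph with no $\{1,2\}$-factor in which any four vertices have codegree at most $1$.
\item If $r\geq 61$ and $10\mid d$, there is a $d$-regular $r$-uniform hypergraph with no $\{d/2,d/2+1\}$-factor in which any three vertices have codegree at most $2$.
\end{enumerate}
\end{proposition}

\subsection{Related work}

Planken and Ueckerdt \cite{PU} call a set of edges a \textit{$t$-shallow hitting edge set} if it covers each vertex between $1$ and $t$ times. They showed that regular $r$-uniform hypergraphs may require $t=\Omega(\log r)$, and that $t=O(\log r)$ suffices when the girth is at least four. The girth assumption was removed in \cite{AHMV}. Theorem~\ref{thm:main} gives the optimal value $t=2$ whenever triples have small codegree. In a related direction, Berger and Holzman \cite{BH} proved that the $n$ vertices of a regular $3$-uniform hypergraph can be covered by at most $n/2$ edges, which controls the average degree of a cover.

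When pairs have small codegree, R\"odl's nibble \cite{Rodl} produces almost perfect matchings and almost optimal edge colorings \cite{PS,Kahn}. We use the nibble with reserves of Delcourt and Postle \cite{DP1,DP2}. For fixed $k$, Theorem~\ref{thm:all-k} follows quickly from their theorem, so its content is the uniformity in $k$. For this we also use the solution of the Koml\'os conjecture by Guo, Fang and Lu \cite{GFL}, which is not needed for Theorem~\ref{thm:main}. Constant discrepancy was known for \textit{random} set systems of bounded degree with many more points than sets, see e.g.\ \cite{FS}.

Large pair codegrees bring in the parity obstructions familiar from graphs. The closest earlier work in this regime is that of Kahn and Kayll \cite{KK}, who obtained asymptotically optimal covers by combining the nibble with random matchings in a graph. We share their point of view that pairs of large codegree should be treated as the edges of a graph. The additional difficulty for us is that every vertex must satisfy both a lower and an upper bound, so a small set of exceptional vertices cannot be dealt with greedily at the end.

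Our rounding procedure for graphs starts from the floating-variables method of Beck and Fiala \cite{BF}. Breaking up long alternating paths is a known way to make such a rounding local \cite{Fischer} or concentrated \cite{Bansal}. We cannot afford the errors at the breaking points, and instead let the changes fade out gradually along the paths.

\subsection{Further questions}

We do not prove the conjecture of \cite{AHMV} in full. It remains open for simple hypergraphs of degree $4\leq d<d_0$, and for hypergraphs having an edge of multiplicity greater than $\eps d$. The value of $d_0$ given by our proof is very large. It would be interesting to find the largest degree of a simple regular $3$-uniform hypergraph with no $\{1,2\}$-factor.

We also do not know whether $d_0$ in Theorem~\ref{thm:3-uniform} must depend on $k$, since Proposition~\ref{prop:examples}(b) needs large uniformity. Finally, it is suggested in \cite{AHMV} that regular $4$-uniform hypergraphs might always have a $3$-shallow hitting edge set. We leave this open, even for simple hypergraphs of large degree.

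\medskip
\noindent
\textbf{Paper organization.} Section~\ref{sec:all-k} collects our tools and proves Theorem~\ref{thm:all-k}. The local rounding procedure for graphs is developed in Section~\ref{sec:local}, and it is used in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}, and hence Theorem~\ref{thm:3-uniform}. The constructions for Proposition~\ref{prop:examples} are in Section~\ref{sec:examples}.

\section{Tools and the proof of Theorem~\ref{thm:all-k}}\label{sec:all-k}

A \textit{weighting} $w$ of a hypergraph assigns a nonnegative real number $w_e$ to each edge. For a vertex or a set of vertices $S$, we write $w(S)$ for the total weight of the edges containing $S$. A \textit{rounding} of a real vector replaces each coordinate by its floor or its ceiling.

\begin{theorem}\label{thm:rounding}
Let $B$ be a real matrix and $x$ a real vector.
\begin{enumerate}[label=(\alph*)]
\item If the columns of $B$ have $\ell_1$-norm at most $t$, then $x$ has a rounding $x'$ with $\|B(x'-x)\|_\infty\leq t$.
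\item If the columns of $B$ have $\ell_2$-norm at most $t$, then $x$ has a rounding $x'$ with $\|B(x'-x)\|_\infty\leq c_0t$, where $c_0$ is an absolute constant.
\end{enumerate}
\end{theorem}

Part (a) is due to Beck and Fiala \cite{BF}. Part (b) is the main theorem of \cite{GFL}, combined with the bound on linear discrepancy by hereditary discrepancy from \cite{LSV}.

The next theorem is from \cite{DP1}, in the form stated in Section 2 of \cite{DP2}.

\begin{theorem}[Nibble with reserves]\label{thm:reserves}
For every $r\geq 2$ and $\beta\in(0,1)$ there is $\alpha\in(0,1)$ such that the following holds for all large $D$. Let $\cG$ be an $r$-uniform hypergraph with pair codegrees at most $D^{1-\beta}$, which is the edge-disjoint union of $\cG_1$ and $\cG_2$. Let $A=V(\cG_1)\cap V(\cG_2)$, and suppose that
\begin{itemize}[nosep]
\item in $\cG_1$, all degrees are at most $D$, and the vertices of $A$ have degree at least $D-D^{1-\beta}$;
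\item in $\cG_2$, each edge has exactly one vertex in $A$, the vertices of $A$ have degree at least $D^{1-\alpha}$, and the other vertices have degree at most $D$.
\end{itemize}
Then $\cG$ has a matching covering $A$.
\end{theorem}

We apply it through a weighted version, in which $p$ is the main weighting and $p'$ is the reserve.

\begin{lemma}\label{lem:matching}
For all $r\geq 2$ and $C\geq 1$ there is $\delta>0$ with the following property. Let $\cA$ be a hypergraph with edges of size at most $r$, let $A\subseteq V(\cA)$, and let $p,p'$ be weightings such that
\begin{enumerate}[label=(M\arabic*), nosep]
\item $p(u)\leq 1+\delta$ for every vertex $u$, and $p(a)\geq 1-\delta$ for $a\in A$;
\item $p'(a)\geq 1$ for $a\in A$, and $p'(u)\leq C$ for $u\notin A$;
\item each edge $e$ with $p'_e>0$ has exactly one vertex in $A$, and its other vertices $u$ have $p(u)=0$;
\item $p(\{u,v\})+p'(\{u,v\})\leq \delta$ for all distinct vertices $u,v$.
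\end{enumerate}
Then $A$ is covered by a matching all of whose edges have $p_e+p'_e>0$.
\end{lemma}

\begin{proof}
Take $\beta=1/2$ and a sufficiently large $D$, and put $\delta=1/D$ and $D'=D-r^2-1$. By Theorem~\ref{thm:rounding}(a), we can round each of $D'p$ and $D'p'/C$ so that the weight of every vertex and every pair changes by at most $r^2$. Use the resulting integers as the edge multiplicities of $\cG_1$ and $\cG_2$, omitting isolated vertices from each.

In $\cG_1$, all degrees are at most $D$, and those in $A$ are at least $D-2r^2-2$. In $\cG_2$, the degrees outside $A$ are at most $D$, and those in $A$ are at least $D'/C-r^2$. All pair codegrees are at most $2r^2+1$. Add new vertices of degree one to make the edges of size $r$, and apply Theorem~\ref{thm:reserves}.
\end{proof}

The plan for Theorem~\ref{thm:all-k} is to set aside a sparse subhypergraph, to round the other edges with a bounded error at every vertex, and to correct these errors inside the sparse subhypergraph. An arbitrary bounded error cannot be corrected, even fractionally. We therefore make the errors cancel over the neighborhood of each vertex.

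\begin{lemma}\label{lem:cancel}
For every $r$ there is $c\geq 1$ with the following property. Let $\cH$ be $r$-uniform, and let $\cF\subseteq\cH$ have degrees at most $2D$ and pair codegrees at most $\sigma D$. Every weighting $x$ of $\cH$ has a rounding $x'$ which changes the weight of each vertex and each pair by at most $c$, and for which the errors $h_v=x'(v)-x(v)$ satisfy
\begin{equation}\label{eq:cancel}
\Big|\sum_{e\in\cF:\,u\in e}\ \sum_{v\in e\setminus\{u\}}h_v\Big|\leq c\sqrt{\sigma}D\quad\text{for every vertex }u.
\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:rounding}(b) with a row for each vertex, a row for each pair, and a row for each sum in \eqref{eq:cancel}, divided by $\sqrt\sigma D$. In any column, the entries of the last kind are nonnegative, are at most $r\sqrt\sigma$, and add up to at most $2r^2/\sqrt\sigma$. Hence the squared $\ell_2$-norm of a column is at most $r^2+2r^3$.
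\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all-k}.]
The cases $k=0$ and $k=d$ are trivial, and the complement of a $\{k,k+1\}$-factor is a $\{d-k-1,d-k\}$-factor. So we may assume $1\leq k\leq d/2$. Asymptotic notation in this proof refers to $\eps\to 0$ with $r$ fixed, uniformly in $k$ and $d$. Let $D=\lfloor\eps^{-1/2}\rfloor$. Since $d\geq 1/\eps$, we have $D=o(d)$.

Apply Lemma~\ref{lem:cancel} to the constant weighting $2D/d$, with $(\cH,d,\eps)$ in the role of $(\cF,D,\sigma)$. This gives a subhypergraph $\cF$ with degrees $2D+h_v$ and pair codegrees $O(1)$. By Theorem~\ref{thm:rounding}(a), we can split $\cF$ into $\cF_1$ and $\cF_2$, both with degrees $D+O(1)$.

Put $K=\lceil 2rc\rceil$ and $k'=\min\{k,K\}$. Let $x_e=0$ for $e\in\cF$, and otherwise let
\[x_e=\frac{k-k'}{d-2D}\Big(1+\frac1d\sum_{v\in e}h_v\Big)\in[0,1].\]
A vertex $u$ lies in $d-2D-h_u$ edges outside $\cF$. By \eqref{eq:cancel}, the sum of $\frac1d\sum_{v\in e}h_v$ over these edges is $h_u+o(1)$. Hence $x(u)=k-k'+o(1)$. Now apply Lemma~\ref{lem:cancel} to $x$ and $\cF_1$, with $\sigma=O(1/D)$. We obtain a subhypergraph $\cC_0$, edge-disjoint from $\cF$, and errors $h'_v$, all of which vanish if $k'=k$. The number of edges still needed at $u$ is
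\[n_u:=k-\deg_{\cC_0}u=k'-h'_u+o(1),\]
which is an integer between $1$ and $2K$. Give each $e\in\cF_1$ the weight $w_e=(k'-\sum_{v\in e}h'_v)/D\geq 0$. By \eqref{eq:cancel} again, $w(u)=n_u+o(1)$.

We form an auxiliary hypergraph $\cA$. It has $n_v$ vertices for every $v\in V(\cH)$, called the \textit{slots} of $v$, and $A$ is the set of all slots. It also has a vertex $v^*$ for every $v\in V(\cH)$ and a vertex $e^*$ for every $e\in\cF$. For $e\in\cF_1$, each set consisting of $e^*$ and one slot of every $v\in e$ is an edge, of $p$-weight $w_e/\prod_{v\in e}n_v$. For $e\in\cF_2$ and $v\in e$, each set consisting of $e^*$, one slot of $v$ and all $u^*$ with $u\in e\setminus\{v\}$ is an edge, of $p'$-weight $2/D$.

Every slot has $p$-weight $1+o(1)$ and $p'$-weight at least $1$, and $p'(v^*)\leq 5rK$. The vertices $e^*$ and all pairs of vertices have weight $O(1/D)$. So Lemma~\ref{lem:matching} gives a matching covering the slots. Thanks to the vertices $e^*$, its edges come from distinct edges of $\cF$. These cover $v$ exactly $n_v$ times, or $n_v+1$ times if $v^*$ is matched. Together with $\cC_0$ they form a $\{k,k+1\}$-factor.
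\end{proof}

\section{Local rounding in graphs}\label{sec:local}

Fix $r$ and $k$, and set
\[s=2r(k+1),\qquad \zeta=\frac{1}{32ks},\qquad \tau=\frac{\zeta^{s+1}}{5}.\]
In this section, a \textit{graph} $\cG$ is a family of distinct subsets of size one or two of a vertex set $V$. We call these subsets \textit{parts}, since they will later be pieces of hyperedges. Paths, cycles and distances refer to the parts of size two, which we call \textit{pairs}.

A weighting $y$ of $\cG$ is \textit{balanced} if $|y(v)-k-2/5|\leq\tau$ for all $v\in V$. A weighting $z$ is \textit{admissible} if $k\leq z(v)\leq k+1$ for all $v\in V$. A part is \textit{fractional} if its weight is not an integer.

We want to round a balanced weighting at random so that distant parts behave independently. Give each vertex an independent source of randomness, its \textit{seed}. A random weighting $z$ and a random set $X\subseteq V$ are \textit{$R$-local} if each $z_P$ is determined by the seeds within distance $R$ of $P$, and each event $v\in X$ by the seeds within distance $R$ of $v$. The rule doing so may depend on the whole of $\cG$ and $y$.

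\begin{proposition}\label{prop:local}
For all $M\geq 1$ and $\eta>0$ there are $R$ and $\rho>0$ with the following property. Let $y$ be a balanced weighting of a graph $\cG$ in which each vertex lies in at most $M$ parts. Then there are an $R$-local weighting $z$ and an $R$-local set $X\subseteq V$ such that
\begin{enumerate}[label=(\roman*), nosep]
\item always, $z$ is admissible, $z(v)=k$ for $v\in X$, and every connected subgraph with all vertices in $X$ has at most $r$ vertices;
\item $|\bE z_P-y_P|\leq\eta$ and $\Pb[z_P\notin\bZ]\leq\eta$ for every part $P$;
\item $\Pb[T\subseteq X]\geq\rho$ for every set $T$ of at most $r$ vertices.
\end{enumerate}
\end{proposition}

The choice of $2/5$ reflects two needs. It exceeds $1/3$, which allows odd cycles to be rounded without bias. It is less than $1/2$, so that any two vertices both receive weight $k$ with probability bounded away from zero.

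We begin with odd cycles. Suppose that, in an admissible weighting, an odd cycle consists of fractional parts and meets no other fractional part. To round the cycle \textit{up at $v$} means to round both of its parts at $v$ up, and the others alternately down and up. Rounding \textit{down at $v$} is defined in the same way. Every vertex of the cycle other than $v$ sees one part go up and one go down. Its weight therefore ends in $\{k,k+1\}$, and does not change if it was an integer. One of the two directions also leaves the weight of $v$ in $\{k,k+1\}$.

\begin{lemma}\label{lem:cycles}
Let $z$ be an admissible weighting.
\begin{enumerate}[label=(\alph*)]
\item There is an admissible $\tilde z$ whose fractional parts form vertex-disjoint odd cycles, such that $\lfloor z_P\rfloor\leq\tilde z_P\leq\lceil z_P\rceil$ for all $P$, and $\tilde z(v)=z(v)$ whenever $z(v)\in\bZ$.
\item Let $C$ be an odd cycle of fractional parts which meets no other fractional part, and suppose that $k+1/3\leq z(v)\leq k+2/3$ on $C$. Then the parts of $C$ can be rounded at random, preserving their expected weights, so that the result is always admissible.
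\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Z$ be the set of vertices lying in at least two fractional parts. As long as some nonzero vector supported on the fractional parts has sum zero at every vertex of $Z$, move along it until another part becomes integral, and update $Z$. A vertex lying in just one fractional part has nonintegral weight, and this weight cannot leave $[k,k+1]$. The other vertex weights do not change. When no move is possible, there are at most $|Z|$ fractional parts. By double counting they form vertex-disjoint cycles, and these are odd because an even cycle would allow a move.

(b) Write $z_P=\lfloor z_P\rfloor+t_P$ on $C$, and let $t$ vary in $[0,1]^C$. The condition that the weight of $v$ lies in $[k,k+1]$ takes the form $\sigma_v(t)\geq 0$, where $\sigma_v(t)$ is either $t(v)-1$ or $1-t(v)$. Our starting point has $\sigma_v\geq 1/3$ for every $v$, so it belongs to the polytope
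\[\Big\{t\in[0,1]^C:\ \sigma_v(t)\geq 0\text{ for all }v,\ \ \sum_v\sigma_v(t)\geq 1\Big\}.\]
Since $C$ is odd, $t\mapsto(\sigma_v(t))_v$ is an affine bijection. An extreme point with no integral coordinate would therefore be mapped to a standard basis vector. But the preimage of such a vector is the integral point given by rounding the cycle at a vertex. So every extreme point has an integral coordinate.

Pass to a random extreme point with the correct mean. The remaining fractional parts of $C$ form paths. Repeatedly shift the weights alternately along a maximal such path until one becomes integral, choosing the direction so that the expected change is zero. As in (a), this preserves admissibility.
\end{proof}

The next lemma is the core of this section.

\begin{lemma}\label{lem:process}
For all $M\geq 1$ and $\eta>0$ there is $R_0$ with the following property. Let $\cG$ and $y$ be as in Proposition~\ref{prop:local}. There is a random procedure which, given $X\subseteq V$, returns an admissible weighting $z$ such that
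\begin{enumerate}[label=(\roman*), nosep]
\item $z_P$ is determined by the seeds and the vertices of $X$ within distance $R_0$ of $P$;
\item if $P$ meets $X$, then $z_P=y_P$, and $|z(v)-y(v)|\leq\tau$ for $v\in P$;
\item if $X=\varnothing$, then $|\bE z_P-y_P|\leq\eta$ and $\Pb[z_P\notin\bZ]\leq\eta$ for every part $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose integers $q\geq\max\{2M/\tau,1/\eta\}$ and $m\geq 4q^2/\eta$. We start from $z=y$. Parts meeting $X$ are \textit{frozen} and never change. A part is \textit{live} if it is frozen or currently fractional, and only live parts will move. A cycle is \textit{short} if its length is at most $5m$. A cycle of live parts is \textit{detached} if it meets no other live part.

\smallskip
\noindent\textit{Step 1: removing local dependencies.} Go once through the connected sets of at most $10m$ pairs. Suppose the pairs of the current set are live and not frozen, and that they support a nonzero vector with sum zero at every vertex. Then move along this vector until a weight becomes integral, choosing the direction so that the expected change is zero. To make this step local, we divide the sets in advance into boundedly many classes of vertex-disjoint sets, and treat one class at a time. If $X=\varnothing$, then from now on
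\begin{equation}\label{eq:unicyclic}
\text{a connected set of at most $10m$ live pairs contains at most one cycle, and no even cycle.}
\end{equation}

\noindent\textit{Step 2: a random walk.} This step consists of $m$ rounds. Each round begins by rounding to the nearest integer all weights that are not frozen and lie within $1/q$ of an integer.

Next, take a first and a second copy of every live part. At each vertex $v$ lying in at least two live parts, order these parts cyclically, and link a copy of each part to a copy of the next one, so that every copy is linked exactly once at $v$. If $v$ lies on exactly one short live cycle, do this so that the first copies of the two parts of this cycle at $v$ are linked. The links arrange the copies into open and closed \textit{trails}. Consecutive copies on a trail belong to different parts, and a singleton can occur only at the end of an open trail.

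Discard the closed trails of length at most $5m$. On every other trail, choose a maximal set of copies at distance at least $m$ from each other along the trail, and call them \textit{knots}. We do this greedily, following a fixed bounded coloring in which copies of nearby parts get distinct colors, so that the choice is local. Consecutive knots are at distance less than $2m$.

The \textit{hat} of a knot is the function on its trail which is $1$ at this knot, $0$ at the other knots, linear between consecutive knots, and constant beyond the first and last knots of an open trail. The hats on a trail add up to $1$, and each is supported on an interval of fewer than $4m$ copies. Discard the hats whose support contains a copy of a frozen part. For each remaining hat $h$, multiply its values by alternating signs along its support, and add up the two copies of each part. This gives a vector $g^h$ indexed by the parts. The round ends with the update
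\[z\mapsto z+\frac{1}{2q}\sum_h\xi_hg^h,\]
where the $\xi_h$ are independent uniform signs. No weight changes by more than $1/q$, so none reaches or crosses an integer.

\smallskip
\noindent\textit{Step 3: short cycles.} Round every detached short odd cycle with no frozen part, using Lemma~\ref{lem:cycles}(b).

\smallskip
The procedure consists of boundedly many local operations, which gives (i). Consider a vertex $v$ lying in at least two live parts. In each round there are at most $M$ links at $v$. Across a link, at most two hats change, each by at most $1/m$. Because of the alternating signs, the update changes $z(v)$ by at most $M/(mq)$. The deterministic roundings change $z(v)$ by at most $M/q$ in total. Therefore
\begin{equation}\label{eq:drift}
|z(v)-y(v)|\leq 2M/q\leq\tau
\end{equation}
holds during Steps 1 and 2, up to and including the first moment at which $v$ lies in fewer than two live parts. After that moment at most one part at $v$ moves, and it stays between two consecutive integers, so $z(v)$ stays in $[k,k+1]$. Also, \eqref{eq:drift} shows that Lemma~\ref{lem:cycles}(b) applies in Step 3. Hence $z$ is admissible. If $v$ lies in a frozen part, then nothing moves at $v$ once it has fewer than two live parts, and Step 3 does not affect $v$. This gives (ii).

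Now let $X=\varnothing$. By \eqref{eq:unicyclic}, the short live cycles are odd and vertex-disjoint, and the first copies of each of them form a discarded trail.

\begin{claim}\label{claim:moves}
In every round, if a live part $P$ is not on a detached short cycle, then $|g^h_P|\geq 1/2$ for some hat $h$.
\end{claim}

\begin{proof}
The parts on a discarded trail form a connected graph of minimum degree at least two, which is a cycle by \eqref{eq:unicyclic}. The second copies of two consecutive parts of a short cycle are linked only if their common vertex lies in no other live part. So the second copies of a short cycle are discarded only if the cycle is detached. It follows that the second copy of $P$ is not discarded, and some hat $h$ is at least $1/2$ on it.

It remains to rule out cancellation when both copies of $P$ are in the support of $h$. In that case $P$ is not on a short cycle, so the trail leaves $P$ and returns to it at the same vertex. The walk in between is closed and nonempty, and it never immediately retraces a pair. It therefore contains a cycle, which is unique and odd by \eqref{eq:unicyclic}. The walk uses each pair of this cycle exactly once, as the first copies were discarded. Its other pairs are bridges of the graph it spans, and so are used twice. Thus the walk has odd length, and the two copies of $P$ get the same sign.
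\end{proof}

All changes to $z_P$ have conditional mean zero, except for at most one deterministic rounding. Hence $|\bE z_P-y_P|\leq 1/q\leq\eta$. The random changes form a martingale confined to an interval of length one, so their total variance is at most $1/4$. Each round to which Claim~\ref{claim:moves} applies contributes conditional variance at least $1/(16q^2)$. So the expected number of such rounds is at most $4q^2$. A detached short cycle stays unchanged until it is rounded in Step 3. Thus $P$ can end up fractional only if the claim applies to it in all $m$ rounds, and this has probability at most $4q^2/m\leq\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}.]
Mark each vertex independently with a small probability $\rho_0$. Join two marked vertices if their distance is at most $2$, and call the resulting components \textit{clusters}. Let $X$ be the union of the clusters with at most $r$ vertices, and run the procedure of Lemma~\ref{lem:process} with $\eta/2$ in place of $\eta$. It remains to lower the vertex weights on $X$ to $k$. We do this separately for each cluster $T\subseteq X$, changing only parts which meet $T$. Different clusters affect disjoint sets of vertices.

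Let $N$ be the union of the parts meeting $T$. For $u\in N$, let $b_u$ be the total weight of the parts at $u$ which do not meet $T$. By Lemma~\ref{lem:process}(ii), we have $|z(u)-k-2/5|\leq 2\tau$ on $N$. Also, $\sum_{u\in N}(z(u)-b_u)\leq 2r(k+1)=s$, so at most $s$ vertices have $b_u\leq 1/5$. Hence there is $\theta\in\{\zeta^j/5:1\leq j\leq s+1\}$ such that no $b_u$ lies in $(\theta,\theta/\zeta]$. Let $W=\{u\in N:b_u\leq\theta\}$. Then $T\subseteq W$, $|W|\leq s$ and $\theta\geq\tau$.

Put $\kappa=k/(k+2/5)$, and let $x$ be the weighting $\kappa z$, restricted to the parts meeting $T$. Then
\[|x(u)-(k-\kappa b_u)|\leq 2\tau\quad\text{for }u\in N,\]
and in particular $|x(u)-k|\leq 3\theta$ on $W$. We adjust $x$ to make these weights exactly $k$. Form a bipartite graph on two copies of $N$. A pair $\{u,v\}$ gives the edges $u'v''$ and $v'u''$, a singleton $\{u\}$ gives the edge $u'u''$, and each edge inherits its weight from $x$. By total unimodularity, this weighting is the mean of a random nonnegative integral weighting in which $u'$ and $u''$ always have weight $\lfloor x(u)\rfloor$ or $\lceil x(u)\rceil$. With probability at least $1-6s\theta>0$, all copies of vertices of $W$ have weight $k$. Take the conditional mean given this event, and average the two edges of each pair. We obtain a weighting $x'$ with $x'(u)=k$ on $W$ and $|x'(u)-x(u)|\leq 6s\theta$ on $N$.

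Replace $z$ by $x'$ on the parts meeting $T$. A vertex $u\in W$ now has weight $k+b_u\in[k,k+1]$, which equals $k$ if $u\in T$. The weight of $u\in N\setminus W$ is within $8s\theta\leq 1/20$ of $k+(1-\kappa)b_u$, and
\[8s\theta=\frac{\theta}{4k\zeta}\leq(1-\kappa)b_u\leq\frac12.\]
So $z$ remains admissible, and (i) follows.

The construction is $R$-local for some $R$ which does not depend on $\rho_0$. If no vertex within distance $R$ of $P$ is marked, then $z_P$ is the same as for $X=\varnothing$. As $0\leq z_P\leq k+1$, property (ii) follows once $\rho_0$ is small enough. Finally, let $|T|\leq r$. With probability at least some $\rho=\rho(\rho_0,M,r)>0$, the marked vertices within distance $2$ of $T$ are precisely those of $T$. In that case $T\subseteq X$, proving (iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Here is the plan. We cut each edge of $\cH$ into parts of size one or two, so that the parts form a graph of bounded degree and no two parts occur together often. Proposition~\ref{prop:local} then tells us how many times each part should be used, and Lemma~\ref{lem:matching} assembles the parts into edges. The reserve comes from vertices of weight $k$, which have room for one more edge.

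One obstacle remains. Several parts of one edge may be close together in the graph, so that their rounded weights are correlated. Such parts carry very little weight at their own vertices. Still, we cannot delete these edges, since they might be the only edges at some other vertex. We will use such an edge only when the offending parts lie in the set $X$, where room for an extra edge is guaranteed. The price is that some odd cycles inside $X$ must be left unrounded until the very end.

\begin{lemma}\label{lem:parts}
There is $M=M(r,k)$ such that for every sufficiently small $\lambda>0$ there is $\eps>0$ with the following property. Let $\cH$ be an $r$-uniform hypergraph with a weighting $x$ such that $x(v)=1$ for every vertex $v$ and $x(T)\leq\eps$ for every triple $T$. Then there are a weighting $w$ and a partition of each edge of positive weight into parts of size one or two, such that
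\begin{enumerate}[label=(\alph*), nosep]
\item $|w(v)-k-2/5|\leq\tau/2$ for every vertex $v$;
\item every vertex lies in at most $M$ distinct parts;
\item for any two distinct parts, the edges having both as parts have total weight at most $2r^2\lambda$;
\item every positive weight $w_e$ is at least $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=\lceil 4r^2/\tau\rceil$. Start with $w=(k+2/5)x$, and declare all vertices of each edge to be \textit{free} in that edge. We perform $r$ stages, each of which concerns only the edges not yet finished.

In one stage, as long as some pair $P$ is free in a set of ungrouped edges of total weight at least $\lambda$, we put all ungrouped edges in which $P$ is free into a group. The pair $P$ becomes a part of these edges, and its vertices are no longer free in them. The edges left ungrouped are finished: their free vertices become singleton parts, and later stages do not change their weights. Next, we round the total weight of each group to a multiple of $1/n$, scaling its edges proportionally. By Theorem~\ref{thm:rounding}(a), we can do this so that every $w(v)$ changes by at most $r/n$. We then delete the edges of weight zero and dissolve the groups.

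After $r$ stages all edges are finished, and each $w(v)$ has changed by at most $\tau/4$. A surviving group has weight at least $1/n$, so each stage creates at most $(k+1)n$ pairs at a vertex. Thus (b) holds with $M=1+r(k+1)n$.

Two singletons are both parts of edges of total weight at most $r\lambda$, since the edges finished in one stage contribute less than $\lambda$. Any other two parts of an edge cover at least three vertices. Each stage multiplies weights by at most $2/\lambda$, so the edges containing these vertices have total weight at most $(k+1)(2/\lambda)^r\eps$. This is at most $\lambda$ if $\eps$ is small.

Finally, use Theorem~\ref{thm:rounding}(a) to round every $w_e$ to a multiple of $\lambda$, changing each vertex weight and each sum in (c) by at most $r^2\lambda\leq\tau/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}.]
Let $M$ be given by Lemma~\ref{lem:parts}, and put
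\[K=40(M+1)^2,\qquad\gamma=\frac{\tau}{2MK},\qquad C=\frac{3Kr(k+1)^2}{\gamma}.\]
Let $\delta<1$ be given by Lemma~\ref{lem:matching} for $r+1$ and $C$, and let $\eta=\delta/(4C)$. Take $R$ and $\rho$ from Proposition~\ref{prop:local}. Finally, let $\lambda$ be sufficiently small, and take $\eps$ from Lemma~\ref{lem:parts}. Asymptotic notation in this proof refers to $\lambda\to 0$, with all earlier constants fixed.

Apply Lemma~\ref{lem:parts} to the constant weighting $1/d$, and discard the edges of weight zero. For a part $P$, let $y_P$ be the total weight of the edges having $P$ as a part. Call $P$ \textit{large} if $y_P\geq\gamma$ and \textit{small} otherwise. The large parts form a graph $\cG$ on $V(\cH)$, on which $y$ is balanced because $M\gamma\leq\tau/2$. All distances below are taken in $\cG$. Every edge has at least two parts, so $w_e=O(\lambda)$ by Lemma~\ref{lem:parts}(c).

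\medskip
\noindent\textbf{Crowded vertices.} A part $P$ of an edge $e$ is \textit{isolated in $e$} if its distance from $e\setminus P$ is greater than $2R+2$. Let $I(e)$ be the set of these parts, and call the vertices of the other parts \textit{crowded in $e$}. Only $O(1)$ parts come within bounded distance of a given vertex. So by Lemma~\ref{lem:parts}(c), for every vertex $u$,
\begin{equation}\label{eq:crowded}
\text{the edges in which $u$ is crowded have total weight }O(\lambda).
\end{equation}

We now order the vertices, in preparation for the last step of the proof. Let $a(v,u)$ be the total weight of the edges in which $u$ is crowded and which come within distance $r$ of $v$. By \eqref{eq:crowded}, there is $\mu=O(\lambda)$ with $\sum_va(v,u)\leq\mu$ for all $u$. By averaging, every nonempty vertex set $U$ contains a vertex $v$ with $\sum_{u\in U}a(v,u)\leq\mu$. Repeatedly placing such a vertex last, we obtain a linear order in which $\sum_{u\leq v}a(v,u)\leq\mu$ for every $v$.

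Say that $e$ is \textit{forward for $P$} if $P\in I(e)$ and every crowded vertex of $e$ comes after all vertices within distance $r$ of $P$. By \eqref{eq:crowded} and the choice of the order, the edges which are forward for $P$ have total weight $y_P-O(\lambda)$.

\medskip
\noindent\textbf{The random choices.} Let $z$ and $X$ be given by Proposition~\ref{prop:local}. Independently, color each vertex and each edge of $\cH$ red or blue, uniformly at random. Also let each vertex \textit{point} either to one of the parts containing it, large or small, or to a special symbol $*$, again uniformly at random. We include the color and the pointer of a vertex in its seed.

For a color $c$, call a part $Q$ \textit{$c$-available} if every $v\in Q$ has color $c$, points to $Q$, satisfies $z(v)=k$ and lies in no fractional part. A given vertex fails one of the last two conditions with probability at most
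\[(\bE z(v)-k)+M\eta\leq 2/5+\tau+2M\eta\leq 9/20.\]
Hence $Q$ is $c$-available with probability at least $\frac1{10}(2M+2)^{-2}=1/K$. Call an edge $e$ \textit{$c$-ready} if it has color $c$, and each of its crowded vertices has color $c$, points to $*$ and lies in $X$. This has probability $\Omega(1)$, by Proposition~\ref{prop:local}(iii).

For a large part $P$, let $n_P=z_P$ if this is an integer, and $n_P=0$ otherwise. Then $|\bE n_P-y_P|\leq(k+2)\eta\leq\delta\gamma/4$. Define
\[\alpha^c_Q=\frac{\mathbf 1[Q\text{ is $c$-available}]}{\Pb[Q\text{ is $c$-available}]},\qquad
\beta^c_e=\frac{\mathbf 1[e\text{ is $c$-ready}]}{\Pb[e\text{ is $c$-ready}]},\qquad
\varphi_Q=\begin{cases}n_Q/\bE n_Q&\text{if $Q$ is large,}\\ \alpha_Q^{\red}&\text{if $Q$ is small.}\end{cases}\]
These variables have mean $1$ and are bounded by $O(1)$, and $\alpha^c_Q\leq K$. For parts $P$ and $Q$, put
\begin{align*}
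S_P&=\sum_{e:\,P\in I(e)}w_e\beta^{\red}_e\prod_{Q'\in I(e)\setminus\{P\}}\varphi_{Q'},\\
F^c_P&=\sum_{e\text{ forward for }P}\psi^c(e,P),\qquad\text{where }\ \psi^c(e,P)=w_e\beta^c_e\prod_{Q'\in I(e)\setminus\{P\}}\alpha^c_{Q'},\\
L^c_Q&=\sum_{e:\,Q\in I(e)}\ \sum_{\substack{P\in I(e)\setminus\{Q\}\\ P\text{ large}}}\chi^c_P\,w_e\beta^c_e\prod_{Q'\in I(e)\setminus\{P,Q\}}\alpha^c_{Q'}.
\end{align*}
Here $\chi_P^{\blue}=1$, and $\chi_P^{\red}$ is the indicator of the event $z_P\notin\bZ$.

\begin{claim}\label{claim:concentration}
There is an outcome in which, for all parts $P,Q$ and both colors $c$,
\[S_P=y_P+o(1),\quad F_P^c=y_P+o(1),\quad L_Q^{\blue}\leq r(k+1)+o(1),\quad L_Q^{\red}\leq r(k+1)\eta+o(1).\]
\end{claim}

\begin{proof}
A variable attached to a part depends only on the seeds within distance $R+1$ of it. The variable $\beta^c_e$ depends only on the color of $e$ and the seeds within distance $R$ of its crowded vertices. By the definition of $I(e)$, the factors in each of the above products are therefore independent. So the expectations of the sums satisfy the stated estimates.

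Consider one of the sums, with subscript $P$. It has $O(1/\lambda)$ terms by Lemma~\ref{lem:parts}(d), and so depends on $O(1/\lambda)$ seeds and edge colors. The color of an edge affects the sum by $O(\lambda)$. The seed of a vertex $u$ affects only edges which have both $P$ and another part within distance $R+1$ of $u$. By Lemma~\ref{lem:parts}(c), it also affects the sum by $O(\lambda)$. The bounded differences inequality now shows that the sum deviates from its mean by more than $\lambda^{1/4}$ with probability at most $\exp(-\Omega(\lambda^{-1/2}))$.

Each seed or edge color affects $O(1/\lambda)$ sums, so each sum shares variables with $O(\lambda^{-2})$ others. By the Lov\'asz Local Lemma (see \cite{AS}), with positive probability no sum deviates by more than $\lambda^{1/4}$.
\end{proof}

Fix such an outcome. Apply Lemma~\ref{lem:cycles}(a) to $z$. If one of the resulting cycles has a vertex outside $X$, round it at such a vertex, in the admissible direction. Call the resulting weighting $\tilde z$. Its fractional parts form vertex-disjoint odd cycles inside $X$, which we call the \textit{remaining cycles}. Each of them has at most $r$ vertices. Moreover,
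\begin{equation}\label{eq:room}
\tilde z(v)=k\quad\text{if $v$ lies in $X$ or in an available part.}
\end{equation}
Indeed, such a vertex has $z(v)=k$, and we never rounded a cycle at it.

\medskip
\noindent\textbf{Assembling the parts.} We define an auxiliary hypergraph $\cA$. Each large part $P$ contributes $\lceil\tilde z_P\rceil\leq k+1$ vertices, its \textit{slots}, and $A$ is the set of all slots. The slots of $P$ are \textit{ordinary} if $z_P\in\bZ$ and \textit{exceptional} otherwise, so $P$ has $n_P$ ordinary slots. In addition, $\cA$ has a vertex $Q^*$ for each part $Q$, a vertex $v^*$ for each vertex $v$ of $\cH$, and a vertex $e^*$ for each edge $e$. (The vertices $v^*$ and $\{v\}^*$ are distinct.)

A \textit{realization} of an edge $e$ consists of $e^*$, the vertices $v^*$ for all $v$ crowded in $e$, and, for each $Q\in I(e)$, either $Q^*$ or a slot of $Q$. The realizations are the edges of $\cA$, and they have size at most $r+1$. We weight them as follows, with all unspecified weights equal to zero.
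\begin{itemize}
\item Consider the realizations of $e$ which use an ordinary slot for every large part in $I(e)$. These share the $p$-weight $w_e\beta_e^{\red}\prod_{Q\in I(e)}\varphi_Q$ equally. If there are none, this weight is zero.
\item Let $a$ be a slot of $P$, and let $e$ be forward for $P$. The realization of $e$ whose only slot is $a$ gets $p'$-weight $\psi^{\blue}(e,P)/F_P^{\blue}$. If $a$ is exceptional, it also gets $p$-weight $\psi^{\red}(e,P)/F_P^{\red}$.
\end{itemize}

Let us check the conditions of Lemma~\ref{lem:matching}. Every slot has $p'$-weight $1$, and every exceptional slot has $p$-weight $1$. An ordinary slot of $P$ has $p$-weight $S_P/\bE n_P$, which is within $\delta$ of $1$. For large $P$ we have $F_P^c\geq\gamma/2$, and for small $Q$ we have $S_Q\leq\gamma+o(1)$. Using $\alpha_Q^c\leq K$, we obtain for every part $Q$ that
\[p(Q^*)\leq K\gamma+\frac{2K(k+1)}{\gamma}L_Q^{\red}+o(1)\leq 1\qquad\text{and}\qquad p'(Q^*)\leq\frac{2K(k+1)}{\gamma}L_Q^{\blue}\leq C.\]
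The realizations of $e$ have total weight $O(w_e)$. So the vertices $e^*$ have weight $O(\lambda)$, and by \eqref{eq:crowded} the same is true of the vertices $v^*$. This gives (M1) and (M2). Any two other vertices of a realization come from different parts of the edge, so (M4) follows from Lemma~\ref{lem:parts}(c). Finally, a vertex of $\cA$ outside $A$ has positive $p$-weight only if the corresponding object is red, and positive $p'$-weight only if it is blue. This gives (M3).

We obtain a matching of realizations of positive weight which covers all slots. Because of the vertices $e^*$, they realize distinct edges, forming a subhypergraph $\cC\subseteq\cH$. A vertex $v$ lies in one edge of $\cC$ for each slot of a part containing $v$. It lies in a further, \textit{extra}, edge only through $v^*$ or through some $Q^*$ with $v\in Q$. The pointer of $v$ allows at most one of these to be matched, so $v$ has at most one extra edge. If it has one, then $\tilde z(v)=k$ by \eqref{eq:room}. Therefore every vertex outside the remaining cycles has degree $k$ or $k+1$ in $\cC$.

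\medskip
\noindent\textbf{The remaining cycles.} For each part $P$ of a remaining cycle, choose one of its slots, and call the edge of $\cC$ covering that slot \textit{optional}. Keeping this edge corresponds to rounding $\tilde z_P$ up, and deleting it to rounding $\tilde z_P$ down. The slots of $P$ are exceptional, so the edge covers no other slot. It is thus an extra edge at all of its vertices outside $P$, and deleting it does no harm outside the remaining cycles.

We treat the remaining cycles in increasing order of their last vertices, and decide which of their optional edges to keep. A vertex $u$ of a remaining cycle $Z$ lies in a fractional part of $z$, and so it lies in no available part. If $u$ has an extra edge, it is therefore crowded in that edge. Suppose this edge is an optional edge of a cycle $Z'$. Then it is forward for a part of $Z'$. As $Z'$ has at most $r$ vertices, $u$ comes after all of them, so $Z'$ is treated before $Z$. Consequently, when we reach $Z$, we already know which of its vertices keep an extra edge.

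If none of them does, round $Z$ up at any vertex. This vertex gets degree $k+1$, and the others get degree $k$. If some vertex $u$ keeps an extra edge, round $Z$ down at $u$. Then $u$ gets degree $(k-1)+1=k$, and every other vertex of $Z$ gets degree $k$ or $k+1$. Once all cycles are treated, we have a $\{k,k+1\}$-factor.
\end{proof}

In a simple $3$-uniform hypergraph every triple has codegree at most $1$, so Theorem~\ref{thm:3-uniform} follows with $d_0=\lceil 1/\eps\rceil$.

\section{Hypergraphs with no $\{k,k+1\}$-factor}\label{sec:examples}

Both constructions use the following padding. Let $\cH_0$ be a $d$-regular hypergraph with edges of size at most $r$, and let $t=\sum_e(r-|e|)$. Take disjoint copies of $\cH_0$ indexed by the grid $[d]^t$, and give each edge $e$ its own $r-|e|$ coordinate directions. For every line of the grid in one of these directions, add a new common vertex to the $d$ copies of $e$ along that line. The result is $d$-regular and $r$-uniform, and every pair containing a new vertex has codegree at most $1$. Any $\{k,k+1\}$-factor of it restricts to a $\{k,k+1\}$-factor of $\cH_0$.

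\begin{proof}[Proof of Proposition~\ref{prop:examples}.]
(a) Let $\cH_0$ be the Fano plane with every line repeated $d/3$ times. Removing repetitions from a $\{1,2\}$-factor of $\cH_0$ would give one of the Fano plane, so there is none. After padding, any four vertices of an edge include a new vertex, and so have codegree at most $1$.

(b) Start with edges $e_1,\dots,e_d$ through a vertex $v$. For each interval $J\subseteq[d]$ of five integers, and each ordered pair $(S,S')$ of disjoint two-element subsets of $J$, add a vertex $u(J,S,S')$ to the edges $e_i$ with $i\in S$. Join $u(J,S,S')$ to $u(J,S',S)$ by $d-2$ parallel edges of size two. The resulting hypergraph $\cH_0$ is $d$-regular, its edges have size at most $1+5\cdot 12=61$, and its triples have codegree at most $2$.

In a $\{k,k+1\}$-factor of $\cH_0$, the degrees of $u(J,S,S')$ and $u(J,S',S)$ differ by at most one. So among the five edges indexed by $J$, the factor cannot contain two and omit two. It thus contains at most one or at least four of them. Shifting $J$ by one changes this number by at most one, so the same alternative holds for every $J$. Hence the degree of $v$ in the factor is at most $d/5$ or at least $4d/5$, which rules out $k=d/2$. Padding $\cH_0$ completes the proof.
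\end{proof}

\end{document}
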